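\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Com}{\operatorname{Com}}
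\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vac}{\operatorname{vac}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sp}{\operatorname{sp}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title{Genus of affine vertex operator algebras at large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at large level the module category of an affine vertex operator algebra $L_k(\g)$ forces the presence of a Wess--Zumino--Witten coset. Every unitary strongly rational vertex operator algebra of bounded central charge with this module category contains a finite orbifold of the commutant of a torus in $L_k(\g)$. We deduce a lower bound for the central charge, which is sharp for $E_8$. We then prove the orbifold equivalence conjecture of M\"oller and Rayhaun for the unitary algebras in the genus of any parafermion algebra of large level.
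\end{abstract}
\maketitle

\section*{Introduction}

The genus of an even lattice has two generalizations to vertex operator algebras (VOAs). H\"ohn \cite{Ho} puts two strongly rational VOAs in the same genus if they have the same central charge and the same modular tensor category. Moriwaki \cite{Mo} requires that they become isomorphic after tensoring with the vertex algebra of the hyperbolic plane, and he proves a mass formula for this notion. M\"oller and Rayhaun \cite{MR1} showed that Moriwaki's genus refines H\"ohn's. They also showed that within Moriwaki's genus only the maximal lattice and its gluing vary. The \emph{Heisenberg commutant}, that is, the commutant of a Cartan subalgebra of $V_1$, stays fixed.

So the mass formula counts VOAs with a known Heisenberg commutant, and it remains to find which commutants occur for a given category. Following Moore and Seiberg \cite{MS}, one expects a chiral algebra with the category of a Chern--Simons theory to be built from current algebras. M\"oller and Rayhaun \cite[Conjectures 5.8 and 5.13]{MR2} conjecture that positive VOAs in one genus, and even in one Witt class with equal central charge, are orbifold equivalent. The known classifications of genera concern small central charge, or rest on gluing to the holomorphic VOAs of central charge at most $24$ (see \cite{Ra,MR1,GR}). The difficulty is that the category determines conformal weights only modulo $\Z$ and does not exhibit any field.

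In this paper we treat the categories of affine VOAs at large level. Let $G$ be a simply connected simple complex algebraic group of rank $r$ with Lie algebra $\g$, and let $c(\g,k)$ be the central charge of $L_k(\g)$. We call a closed subgroup $H\subset G$ \emph{virtually toral} if its identity component is a torus, and we set
\[
K(H,k)=\Com_{L_k(\g)}(\operatorname{Lie}H)^H .
\]
For a maximal torus this is the parafermion algebra $K(\g,k)$, and for a finite group it is the orbifold $L_k(\g)^H$. In general it is orbifold equivalent to the tensor product of $K(\g,k)$ and a lattice VOA.

\begin{mainthm}
For every $\g$ and $c_0>0$ there exist an integer $k_0$ and a finite set $\mathcal H$ of virtually toral subgroups of $G$ with the following property. Let $k\ge k_0$, and let $V$ be a positive strongly rational VOA of central charge at most $c_0$ such that $\Rep V\simeq\Rep L_k(\g)$ as ribbon categories. Then, for some $H\in\mathcal H$, the algebra $K(H,k)$ is a subquotient of the Heisenberg commutant of $V$. If $V$ is unitary, it is a unitary subalgebra.
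\end{mainthm}

Nothing is assumed about the fields of $V$. In particular $V_1$ may be zero. The theorem has the following consequences for large $k$.
\begin{enumerate}
\item Every positive VOA with the category of $L_k(\g)$ has central charge at least $c(\g,k)-r$, and at least $c(\g,k)$ if $r\le7$ (Corollary \ref{bound}).
\item Every unitary VOA in the genus of $K(\g,k)$ is a conformal extension of $K(\g,k)^\Gamma$ for a subgroup $\Gamma$ of the Weyl group. Thus the conjecture of M\"oller and Rayhaun holds for these algebras (Theorem \ref{parafermion}). For $G_2$, $F_4$ and $E_8$ it holds for all unitary VOAs in the Witt class (Corollary \ref{witt}).
\end{enumerate}
The central charges in (2) are unbounded as $\g$ varies. Our proof does not give an explicit $k_0$, and we do not classify the commutant of $K(H,k)$ in $V$.

\vspace{3mm}
{\it Organization of the paper}\quad
Section \ref{sec_prelim} fixes notation. In Section \ref{sec_partial} we glue the modules of $V$ to affine modules of level $-k-2h^\vee$. For $V=L_k(\g)$ this is the construction of chiral differential operators on $G$ \cite{AG,FS}. The result is a vertex algebra $\cV$ with a $G$-action and partially defined products. We prove two estimates for $\cV$. One bounds the rank of its two-point functions. The other is a doubling property that comes from modular invariance.

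In Section \ref{sec_zero} we show that the weight zero part of $\cV$ converges, as $k\to\infty$, to the coordinate ring of a homogeneous space $G/H$. The two estimates show that the derived group of $H^0$ acts on the states of low weight only through representations of bounded dimension. The distribution of these states is its own Fourier transform, and this is possible only if $H^0$ is a torus. The use of doubling to bound dimensions is in the spirit of \cite{CM}.

In Section \ref{sec_coset} we pass from $\C[G/H]$ to the coset $K(H,k)$ and prove the Main Theorem. The last section contains the applications.

\tableofcontents

\section{Preliminaries}\label{sec_prelim}
This section collects notation and known results. We work over $\C$ and write $Y(a,z)=\sum a(n)z^{-n-1}$.

\subsection{Vertex operator algebras and genera}\label{subsec_voa}
A VOA is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. It is \emph{positive} if, in addition, every other irreducible module has positive conformal weight. From now on, \emph{genus} means genus in the sense of H\"ohn. Two strongly rational VOAs are \emph{orbifold equivalent} if they are joined by a chain of conformal inclusions of strongly rational VOAs. A \emph{subquotient} is a quotient of a graded vertex subalgebra.

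We use the following facts about a strongly rational VOA $V$ of central charge $c$.
\begin{enumerate}
\item $\Rep V$ is a modular tensor category, and the characters $\chi_M(\tau)=\operatorname{tr}_Mq^{L(0)-c/24}$ transform by its $S$-matrix \cite{Zhu,Hu}. If $V$ is positive, then $c\ge0$, the category determines $c$ modulo $8$, and $t\log\chi_V(it)\to\pi c/12$ as $t\to0$.
\item $V_1$ is reductive, and a Cartan subalgebra acts semisimply on all modules \cite{DM,Ma}.
\item $V^\Gamma$ is strongly rational for every finite group $\Gamma$ of automorphisms \cite{Ri}.
\item If $V$ is unitary, then it is positive and its irreducible modules are unitary \cite{OA,DRXZ}. Connected \'etale algebras in $\Rep V$ then correspond to unitary strongly rational extensions of $V$ \cite{HKL,CGGH,OA}.
\end{enumerate}

The algebra $K(\g,k)$ is strongly rational and is generated in weights $2$ and $3$ \cite{DW,DR}. The commutant of a torus in $L_k(\g)$ is a simple current extension of the tensor product of $K(\g,k)$ and a lattice VOA. Hence $K(H,k)$ is a unitary strongly rational VOA of central charge $c(\g,k)-\dim H$.

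\subsection{Homogeneous spaces}
Put $D=\dim\g$ and $\ka=k+h^\vee$. We regard weights as elements of the compact form $\g_\R$, with the Euclidean norm in which the highest root $\theta$ has square length $2$. Let $L_\la$ be the irreducible $G$-module of highest weight $\la$, and set
\[
d_\la=\dim L_\la,\qquad h_\la=\frac{(\la,\la+2\rho)}{2\ka},\qquad |\la|=(\la,\theta).
\]
We call $|\la|$ the \emph{size} of $\la$. It is invariant under duality and subadditive under tensor products. For a $G$-module $N$, let $N^{\le K}$ be the sum of the isotypic components $N_{[\la]}$ with $|\la|\le K$. Let $\Av$ denote the average of a measure on $\g_\R$ under the compact group, and put
\[
[\la]=\Av\delta_{(\la+\rho)/\sqrt\ka},\qquad \Sp(N)=\sum_\la\dim N_{[\la]}\cdot[\la].
\]

Let $H\subset G$ be a reductive subgroup, possibly disconnected. After conjugation it is the complexification of a subgroup of the compact form. Let $\h\subset\g_\R$ be the Lie algebra of that subgroup, $\z$ the center of $\h$, and $Z$ the connected center of $H^0$.

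Put $\cO=\C[G/H]$ and $s=\dim G/H$. Let $\m$ be the ideal of the base point $x_0$, and let $\int:\cO\to\C$ be the invariant projection. The form $\int ff'$ is non-degenerate on each $\cO^{\le K}$. For an $H$-module $E$, put $\Ind E=(\C[G]\otimes E)^H$. Let $E(K)$ be the sum of those isotypic components of $E$ whose type occurs in a $G$-module of size at most $K$.

\begin{lem}\label{homog}
There are constants $a$, $C$ and $c_H>0$ such that the following hold for $K\ge1$.
\begin{enumerate}
\item Every element of $\cO^{\le K}$ is a polynomial of degree at most $CK$ in elements of $\cO^{\le a}$, and $C^{-1}K^s\le\dim\cO^{\le K}\le CK^s$.
\item The weights of $E(K)$ have norm at most $CK$. An irreducible submodule of $E$ whose weights have norm at most $K$ lies in $E(CK)$.
\item $\dim(\Ind E)^{\le K}\le CK^s\dim E(K)\le C^2\dim(\Ind E)^{\le2K}$.
\item Let $E_k$ be irreducible $H$-modules of bounded dimension. Suppose that $E_k$ contains a character $z_k$ of $Z$ with $z_k/\sqrt\ka\to z\in\z$ as $k\to\infty$. Then, vaguely,
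\[
\frac{\Sp(\Ind E_k)}{\ka^{s/2}\dim E_k}\longrightarrow c_H\Av(\delta_z\otimes\Leb_{\h^\perp}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from the finite generation of the algebra of highest weight vectors in $\cO$ \cite{Gr}. (2) holds because the dominant weights of $H^0$ form a finitely generated monoid and $\C[H/H^0]$ occurs in a $G$-module.

For (3), choose sections in $(\Ind E)^{\le K}$ whose values at $x_0$ form a basis of $E(K)$. They are independent over $\cO$, which gives the second inequality. Pairing with such sections for the dual module embeds $(\Ind E)^{\le K}$ into $(\cO^{\le2K})^{\dim E(K)}$, which gives the first.

For (4), let $F$ be an invariant Schwartz function on $\g_\R$. By the Weyl character formula and Poisson summation, the class function $\sum_\la d_\la F((\la+\rho)/\sqrt\ka)\operatorname{ch}L_\la$ concentrates at the identity. In suitably normalized exponential coordinates it is asymptotic there to a constant times $\ka^{D/2}\hat F(\sqrt\ka\,y)$. Integrate it against the conjugate character of $E_k$ over the compact form of $H$, and divide by $\ka^{s/2}\dim E_k$. The limit is a positive constant times $\int_{\h^\perp}F(z+y)\,dy$.
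\end{proof}

\section{A partial vertex algebra}\label{sec_partial}
In this section we attach to $V$ a partial vertex algebra $\cV$ and prove two estimates for it. Throughout, $V$ is as in the Main Theorem and $k$ is large. The letter $C$ denotes constants that depend only on $\g$ and $c_0$, and from Section \ref{sec_zero} on also on $H$. Further dependence is shown by subscripts.

\subsection{Construction}
For $|\la|\le k$, let $M_\la$ be the $V$-module that corresponds to the integrable module of highest weight $\la$, and let $\chi_\la$ be its character. The weights of $M_\la$ are non-negative and lie in $h_\la+\Z$. Let $W_\la$ be the Weyl module of $\hat\g$ of level $-k-2h^\vee$ induced from $L_\la^*$. It is irreducible by the linkage principle, and its lowest weight is $-h_\la$. Fix $0<\delta<1$ such that $h_\la\le|\la|/4$ for $|\la|\le\delta k$, and set
\[
\cV=\bigoplus_{|\la|\le\delta k}M_\la\otimes W_\la=\bigoplus_{n\in\Z}\cV_n .
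\]
We call $|\la|$ the \emph{label} of the summand $M_\la\otimes W_\la$. The group $G$ acts on $\cV$ through the second factors.

Suppose that $|\la|+|\mu|\le\delta k$. The spaces of intertwining operators $M_\la\times M_\mu\to M_\nu$ and $W_\la\times W_\mu\to W_\nu$ are $\Hom_\g(L_\la\otimes L_\mu,L_\nu)$ and $\Hom_\g(L_\la^*\otimes L_\mu^*,L_\nu^*)$. They are dual under $(\phi,\psi)\mapsto\phi\circ\psi^t\in\operatorname{End}_\g L_\nu=\C$. Define $Y=\sum_\nu\sum_i\mathcal Y_i\otimes\mathcal Y^i$ using dual bases.

When three labels have sum at most $k$, the fusing and braiding isomorphisms of $L_k(\g)$ are the connection matrices of the Knizhnik--Zamolodchikov equation with parameter $1/\ka$ \cite{TK}. By hypothesis the same holds for $V$. Those of the modules $W_\la$ are the connection matrices for the parameter $-1/\ka$ \cite{KL,Zh}, that is, for the dual connection. So the canonical element $Y$ is commutative and associative, as in the usual gluing construction \cite{CKM}. Hence we have:

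\begin{prop}
The product $Y(u,z)v\in\cV((z))$ is defined whenever the labels of $u$ and $v$ have sum at most $\delta k$. It satisfies the axioms of a $\Z$-graded conformal vertex algebra on all triples whose labels have sum at most $\delta k$. The group $G$ preserves $Y$, and the subspace annihilated by $\g[t]$ is $V=M_0\otimes\1$.
\end{prop}

In every computation below the total label is $O(k^{2/3})$, so we use the identities of a vertex algebra freely. We write $\vac:\cV\to\C$ for the coefficient of $\1$.

\begin{lem}\label{basic}
Let $K\ge1$.
\begin{enumerate}
\item The vectors in $\cV_n^{\le K}$ have label at most $2K+4n$, and $\cV_n^{\le K}=0$ if $n<-CK^2/k$.
\item If $0\ne u\in\cV_n^{\le K}$, then $\vac(Y(u,z)u')\neq0$ for some homogeneous $u'\in\cV^{\le K}$ of weight at most $n$. If $u\in V$, we can take $u'\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
A vector of weight $n$ in $M_\la\otimes W_\la$ involves descendants of degree $j\le n+h_\la$ in $W_\la$. If it has size at most $K$, then $|\la|\le K+2j\le K+2n+|\la|/2$. Since $n\ge-h_\la$, this proves (1).

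On each summand, $\vac(Y(u,z)u')$ is a non-zero multiple of
\[
\langle e^{L(-1)/z}e^{zL(1)}(-z^{-2})^{L(0)}u,\,u'\rangle,
\]
where $\langle\;,\;\rangle$ is the pairing with the contragredient summand. The component of lowest weight of the first argument is a non-zero multiple of the last non-zero $L(1)^ju$. This proves (2).
\end{proof}

Fix $\delta_0>0$ so small that $h_\la<1$ for $|\la|\le4\delta_0\sqrt k$. Then $\cV^{\le2\delta_0\sqrt k}$ has no negative weights, and
\[
R:=\cV_0^{\le\delta_0\sqrt k}=\bigoplus_{|\la|\le\delta_0\sqrt k}(M_\la)_{h_\la}\otimes L_\la^* .
\]
The fields of $R$ commute with each other. So the product $xy=x(-1)y$ is commutative and associative on the vectors generated by $R$. We have $R^G=\C\1$, and the form $\vac(xy)$ is non-degenerate on each $R^{\le K}$.

\subsection{The rank of two-point functions}
The next lemma says that products of many fields are linearly independent already in bounded weight.

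\begin{lem}\label{rank}
Let $n,p\ge1$ and $2K\le\delta_0\sqrt k$. Let $u_1,\dots,u_d\in\cV_n^{\le K}$, and let $u'_j\in\cV_{n_j}^{\le K}$ with $n_j\le n$ for $1\le j\le d$. Assume that $2p$ times the largest label of these vectors is at most $\delta k$. Put $b_{ij}=u_i(n+n_j-1)u'_j\in R$. Suppose that there are a linear form $\ep$ on $\cV_0$ and an invertible matrix $(q_{ij})$ such that
\[
\ep(b_{i_1j_1}\cdots b_{i_pj_p})=q_{i_1j_1}\cdots q_{i_pj_p}
\]
for all indices. Then the vectors $u_{i_1}(m_1)\cdots u_{i_p}(m_p)\1$ of weight at most $5np^2$ span a space of dimension at least $d^p$.
\end{lem}
\begin{proof}
Extend $\ep$ by zero to the other weights. For multi-indices $I$ and $J$ of length $p$, put
\[
F_{IJ}(z,w)=\ep\bigl(Y(u'_{j_1},w_1)\cdots Y(u'_{j_p},w_p)\,Y(u_{i_1},z_1)\cdots Y(u_{i_p},z_p)\1\bigr).
\]
Any two of these fields are local of order $2n$, since $\cV^{\le2K}$ has no negative weights. Multiply $F_{IJ}$ by the $2n$-th power of the Vandermonde determinant of the $2p$ variables. The result is a homogeneous polynomial $P_{IJ}$ of degree at most $4np^2$.

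As $z_l\to w_l$ for all $l$, the function $F_{IJ}\prod_l(z_l-w_l)^{n+n_{j_l}}$ tends to $\prod_lq_{i_lj_l}$. Hence $\det(P_{IJ})\ne0$. Fix a point $(z,w)$ where this determinant does not vanish.

Consider the power series
\[
v_I(x)=\prod_{l<m}(xz_l-xz_m)^{2n}\;Y(u_{i_1},xz_1)\cdots Y(u_{i_p},xz_p)\1\in\cV[[x]].
\]
Its coefficients up to order $4np^2$ have distinct weights, all at most $5np^2$. If the assertion were false, some non-trivial combination $\sum c_Iv_I(x)$ would vanish to order greater than $4np^2$. The same would hold for the polynomials $\sum_Ic_IP_{IJ}(xz,w)$, so they would be zero. Setting $x=1$ gives a contradiction.
\end{proof}

A bound like the first one below is also obtained in \cite{DGRZ}.

\begin{cor}\label{cardy}
We have $\dim V_n\le e^{C\sqrt n}$ and $\dim(M_\la)_{\le h}\le d_\la e^{C\sqrt{h+1}}$. For $1\le K,N\le k^{2/3}$,
\begin{equation}\label{crude}
\sum_{n\le N}\dim\cV_n^{\le K}\le k^C\exp\bigl(C\sqrt{N+K^2/k}\,\bigr).
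\end{equation}
\end{cor}
\begin{proof}
By positivity, $\dim V_{\le N}\le C_Ve^{C\sqrt N}$. Apply Lemma \ref{rank} to a basis of $V_n$, with $u'_j\in V$ and $\ep=\vac$. All labels are zero, so $p$ is arbitrary. We get $(\dim V_n)^p\le C_Ve^{Cp\sqrt n}$, and $p\to\infty$ gives the first bound.

The ratio $S_{\la\mu}/S_{0\mu}$ is a value of $\operatorname{ch}L_\la$ on the compact group. Hence
\begin{equation}\label{Sbound}
|\chi_\la(it)|=\Bigl|\sum_{|\mu|\le k} S_{\la\mu}\chi_\mu(i/t)\Bigr|\le d_\la\chi_0(it).
\end{equation}
This gives the second bound. Together with Lemma \ref{basic}\,(1) it gives \eqref{crude}.
\end{proof}

\subsection{Modular invariance and doubling}
The Kac--Peterson formula for $S_{\la\mu}$ makes sense for every dominant weight $\la$. We use the sum in \eqref{Sbound} to define $\chi_\la(it)$ for all $\la$, and the inequality remains true. The Fourier transform on $\g_\R$ is taken with the kernel $e^{-2\pi i(x,y)}$.

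\begin{lem}\label{fourier}
For every invariant Schwartz function $F$ on $\g_\R$,
\[
\sum_\la d_\la\chi_\la(it)\,F\Bigl(\frac{\la+\rho}{\sqrt\ka}\Bigr)=\sum_\la d_\la\chi_\la(i/t)\,\hat F\Bigl(\frac{\la+\rho}{\sqrt\ka}\Bigr).
\]
\end{lem}
\begin{proof}
Let $P$ and $Q^\vee$ be the weight and coroot lattices. Let $\varpi$ be the product of the positive roots, and $e$ its degree. The function $\la+\rho\mapsto\chi_\la(it)$ extends to a Weyl antisymmetric function $a_t$ on $P/\ka Q^\vee$. The Kac--Peterson formula says that $a_t$ is $i^e$ times the unitary finite Fourier transform of $a_{1/t}$.

Apply Poisson summation to $\sum_{x\in P}a_t(x)(\varpi F)(x/\sqrt\ka)$. By Harish-Chandra's restriction formula, the Fourier transform of $\varpi F$ on the Cartan subalgebra is $i^{-e}\varpi\hat F$. Since $d_\la$ is proportional to $\varpi(\la+\rho)$, the assertion follows.
\end{proof}

Put
\[
m_t(K)=\sum_{|\la|\le K}d_\la\chi_\la(it).
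\]

\begin{prop}\label{doubling}
If $1\le K\le\sqrt\ka$, $\be\ge1$ and $\be K\le\ka^{2/3}$, then $m_t(\be K)\le C_t\be^Dm_t(K)$.
\end{prop}
\begin{proof}
Let $\hat F=\phi*\phi$, where $\phi\ge0$ is a smooth, radially non-increasing function with small support. Then $F\ge0$, and $F>0$ on a large ball. By Lemma \ref{fourier},
\[
f(K):=\sum_\la d_\la\chi_\la(it)F\Bigl(\frac{\la+\rho}{K}\Bigr)
=\frac{K^D}{\ka^{D/2}}\sum_\la d_\la\chi_\la(i/t)\hat F\Bigl(\frac{K(\la+\rho)}{\ka}\Bigr).
\]
For $K\ge1$, only weights with $|\la|\le k$ occur on the right, and their characters are positive. Since $\hat F$ is radially non-increasing, $f(K)/K^D$ is non-increasing.

By \eqref{Sbound} and Corollary \ref{cardy}, $|\chi_\la(it)|\le C_td_\la$. So for $K\le\ka^{2/3}$, the terms of $f(K)$ with $|\la|>k$ contribute $o(1)$. As $m_t\ge1$, we get $m_t(K)\le Cf(K)$.

Now let $K\le\sqrt\ka$ and fix $b\ge1$. The terms of $f(K)$ with $|\la|>\ka^{2/3}/2$ contribute $o(1)$. Splitting the other terms dyadically and using the rapid decay of $F$, we obtain
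\[
f(K)\le Cm_t(bK)+C\sum_{j\ge1}(2^jb)^{-D-1}f(2^jbK)\le Cm_t(bK)+\frac Cb f(K).
\]
For a large constant $b$ this gives $f(K)\le Cm_t(bK)$. Therefore
\[
m_t(\be K)\le C\be^Df(K/b)\le C\be^Dm_t(K)\qquad(K\ge b).
\]
For $K<b$ use $f(1)\le C_t$ instead.
\end{proof}

\section{The weight zero algebra}\label{sec_zero}
In this section we consider a sequence of VOAs $V$ as in the Main Theorem with $k\to\infty$, and we pass to subsequences freely. In Section \ref{subsec_group} we identify the limit of $R$ with $\C[G/H]$. In Sections \ref{subsec_fibre} and \ref{subsec_A} we study the fibres of $\cV$ over $G/H$. In Section \ref{subsec_toral} we prove that $H$ is virtually toral.

\subsection{The group $H$}\label{subsec_group}
Let $\fa$ be a Cartan subalgebra of $V_1$. If $V$ is unitary, we choose it stable under the PCT operator. Let $R^\fa$ be the subspace of $R$ of $\fa$-weight zero.

\begin{prop}\label{group}
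There are reductive subgroups $H,\tilde H\subset G$, integers $K_0=K_0(k)\to\infty$, and $G$-isomorphisms compatible with the products,
\[
\C[G/H]^{\le K_0}\cong R^{\le K_0},\qquad \C[G/\tilde H]^{\le K_0}\cong(R^\fa)^{\le K_0}.
\]
If $H$ is virtually toral, then so is $\tilde H$.
\end{prop}
\begin{proof}
By Corollary \ref{cardy}, $\dim R^{\le K}$ is bounded for fixed $K$. Let $R^*$ be the union over $K$ of the ultraproducts of the spaces $R^{\le K}$. It is a commutative $G$-algebra of countable dimension over an uncountable algebraically closed field, so it has a rational point. Its only invariants are the scalars. A proper $G$-stable ideal is therefore killed by $\vac$, and it is zero because $\vac(xy)$ is non-degenerate.

It follows that each finitely generated $G$-subalgebra $B$ is the coordinate ring of an orbit closure. Choose $B$ so that the stabilizer $H$ of the point is minimal. The ideal of the boundary of the orbit generates $R^*$. So the spectrum of every sufficiently large $B'\supset B$ maps into $G/H$, and it equals $G/H$ because it has a dense orbit with stabilizer $H$. Thus $R^*$ is the coordinate ring of the affine variety $G/H$, and $H$ is reductive by Matsushima's criterion.

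The $\fa$-weights grade $R^*$ by a torsion-free abelian group. This grading is the action of a torus in $N_G(H)/H$. Let $\tilde H\subset G$ be the preimage of this torus. Then the part of degree zero is the coordinate ring of $G/\tilde H$, and the last assertion is clear.

Reductive subgroups fall into countably many conjugacy classes, each with a member defined over $\overline{\mathbb Q}$ \cite{Mar}. So \L o\'s's theorem gives the isomorphisms for each fixed $K_0$, and a diagonal subsequence finishes the proof.
\end{proof}

We use the notation of Lemma \ref{homog} for this $H$.

\subsection{Truncated modules}\label{subsec_fibre}
A \emph{truncated $\cO$-module of depth $L$} is a finite-dimensional $G$-module $N=N^{\le L}$ with compatible equivariant products $\cO^{\le K}\otimes N^{\le K'}\to N$ for $K+K'\le L$. The products must be unital, and associative when the sizes have sum at most $L$.

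Present $\cO$ by the generators $\cO^{\le a}$ and a finite Gr\"obner basis of relations for a degree order. Suppose that the generators act equivariantly on a module of size at most $L$, and that they commute and satisfy these relations wherever this makes sense. By Lemma \ref{homog}\,(1) we obtain a truncated module of depth $L/C$. In particular, $R$ gives a truncated module of depth $\sqrt k/C$. In the same way, $\cO^{\le K}$ maps multiplicatively to the commutative algebra generated by $R$ in $\cV_0$ for all $K\le k^{2/3}$.

The following is a truncated form of Mackey's imprimitivity theorem.

\begin{lem}\label{mackey}
Let $N$ be a truncated $\cO$-module of depth $10L$. There are an $H$-module $E$ and an $H$-map $N^{\le L}\to E$, $u\mapsto\bar u$, with the following properties for $K\le L$.
\begin{enumerate}
\item The induced map $N^{\le L}\to(\Ind E)^{\le L}$ is bijective and compatible with multiplication by $\cO$. The image of $N^{\le K}$ in $E$ is $E(K)$.
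\item If $u\in N^{\le K}$ and $\bar u=0$, then $u\in(\m\cap\cO^{\le2K})N^{\le K}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u\in N^{\le K}$ with $K\le3L$, and let $\pi$ be the projection of $N$ onto $N^{\le L}$. The map $f\mapsto\pi(fu)$ vanishes on the components of $\cO$ of size greater than $K+L$. So there is a unique $\Phi(u)\in\cO^{\le K+L}\otimes N^{\le L}$ with $\int f\,\Phi(u)=\pi(fu)$. The map $\Phi$ is equivariant. Associativity gives $\Phi(fu)=f\Phi(u)$ when the sizes of $f$ and $u$ have sum at most $3L$. Taking $f=1$ in the definition shows that $\Phi$ is injective on $N^{\le L}$.

Put $\bar u=\Phi(u)(x_0)$. Let $E_K$ be the image of $N^{\le K}$ for $K\le L$, and put $E=E_L$. An $H$-equivariant section $E_K\to N^{\le K}$ induces a $G$-map $\Ind E_K\to\cO\otimes N^{\le K}$. It sends an element $y$ of size at most $K'\le L$ to a tensor $\sum f_i\otimes u_i$, where the $u_i$ form a basis of $N^{\le K}$ and $f_i\in\cO^{\le K+K'}$. By equivariance $v=\sum f_iu_i$ has size at most $K'$, and $\Phi(v)=\sum f_i\Phi(u_i)=y$.

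For $K=L$ this proves bijectivity, and then $E_K=E(K)$. For $K'=K$ and $y=\Phi(u)$ we get $v=u$. If $\bar u=0$, then all $f_i(x_0)$ vanish, which proves (2).
\end{proof}

We call $E$ the \emph{fibre} of $N$.

\subsection{The fibre of $R$}\label{subsec_A}
Let $A$ be the fibre of $R$. By Lemma \ref{mackey}\,(2), the product of $R$ induces a partial commutative associative product on $A$. Put $K_*=\delta_1\sqrt k$, where $\delta_1>0$ is so small that all products and fibres used in this subsection are defined. The constants below do not depend on $\delta_1$.

We have $A(K_0)=\C$, where we may assume $K_0\le K_*$. Let $\ep_0:A\to A^H=\C$ be the projection. For $x\in R$, $\vac(x)$ is the average of $\ep_0(\overline{gx})$ over the compact group. By Lemma \ref{mackey}\,(1), the form $\ep_0(xy)$ is therefore non-degenerate on $A(K_*)$.

The proof of the next lemma is the argument used for lattice pairs in \cite{Mo}.

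\begin{lem}\label{invertible}
Fix $e$. For large $k$, every irreducible $H^0$-module $\nu$ of dimension at most $e$ that occurs in $A(K_*)$ is a character. Its isotypic component is spanned by one invertible element $x_\nu$.
\end{lem}
\begin{proof}
Only finitely many types occur in the modules $\nu\otimes\nu^*$ with $\dim\nu\le e$. So, for large $k$, the product of an element of type $\nu$ and one of type $\nu^*$ lies in $A(K_0)=\C$. Given $x\ne0$ of type $\nu$, choose $y$ of type $\nu^*$ with $xy=1$. Then $x'=(x'y)x\in\C x$ for every $x'$ of type $\nu$.
\end{proof}

Let $\La\subset\z$ be the set of characters of $H^0$ that occur in $A(K_*)$, and let $\ell(K)$ be the number of those of norm at most $K$. By Lemmas \ref{invertible} and \ref{homog}\,(2),
\begin{equation}\label{localgroup}
\nu,\nu'\in\La,\quad\|\nu-\nu'\|\le K_*/C\quad\Longrightarrow\quad\nu-\nu'\in\La.
\end{equation}
Covering a ball by smaller balls, we get $\ell(2K)\le C\ell(K)$ for all $K\ge1$.

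\begin{lem}\label{upper}
Let $1\le K\le K_*/2$, and suppose that $[H^0,H^0]$ acts trivially on $A(2K)$. Then $m_t(K)\le C_tK^s\ell(K)$.
\end{lem}
\begin{proof}
We show that
\[
\sum_{|\la|\le K}d_\la\dim(M_\la)_{h_\la+n}\le K^s\ell(K)\,e^{C\sqrt{n+1}}\qquad(n\ge0).
\]
For $n>\log^2k$ this follows from Corollary \ref{cardy}. For $n=0$ it follows from Lemmas \ref{mackey} and \ref{homog}\,(3). Let $1\le n\le\log^2k$. It is enough to bound $\dim\cV_n^{\le K}$.

For $u\in\cV_n^{\le K}$ and $u'\in\cV_j^{\le K}$ with $j\le n$, put $b(u,u')=u(n+j-1)u'\in R^{\le2K}$. Let $E'$ be the quotient of $\cV_n^{\le K}$ by the left kernel of the $H$-invariant pairing $\ep_0(\overline{b(u,u')})$. The average of this pairing is $\vac\,b(u,u')$. So Lemma \ref{basic}\,(2) shows that $\cV_n^{\le K}\to\Ind E'$ is injective, and
\[
\dim\cV_n^{\le K}\le CK^s\dim E'.
\]

At most $C\ell(K)$ characters of $Z$ occur in $A(2K)$. We choose characters of $Z$ in $E'$ greedily, in order of decreasing multiplicity, so that no difference of two chosen characters occurs in $A(2K)$. Their eigenspaces have total dimension $d\ge\dim E'/(C\ell(K))$.

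Lift a basis of these eigenspaces to $Z$-eigenvectors $u_1,\dots,u_d$. Choose homogeneous eigenvectors $u'_1,\dots,u'_d$ with the opposite characters such that the matrix $q_{ij}=\ep_0(\bar b_{ij})$ is invertible, where $b_{ij}=b(u_i,u'_j)$. By our choice of characters and because $A(2K)^Z=\C$, we have $\bar b_{ij}=q_{ij}$. Lemma \ref{mackey}\,(2) gives
\[
b_{ij}-q_{ij}\in(\m\cap\cO^{\le4K})R^{\le2K}.
\]

Let $p=\lceil\log k\rceil$ and $L=(2p+4)K$. Let $\phi\in\cO^{\le L}$ be the element with $\int\phi f=f(x_0)$ for all $f\in\cO^{\le L}$. If $f\in\m\cap\cO^{\le4K}$, then $\phi f$ has no component of size at most $2pK$. Hence $\ep(y)=\vac(\phi(-1)y)$ satisfies the hypothesis of Lemma \ref{rank}. By \eqref{crude},
\[
d^p\le\sum_{j\le5np^2}\dim\cV_j^{\le pK}\le k^Ce^{Cp\sqrt n}.
\]
Thus $d\le e^{C\sqrt n}$, as required.
\end{proof}

\begin{prop}\label{abelianfibre}
For large $k$, the group $[H^0,H^0]$ acts trivially on $A(K_*)$.
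\end{prop}
\begin{proof}
Otherwise there is an integer $K\ge K_0$ with $K+1\le K_*$ such that the action is trivial on $A(K)$ but not on $A(K+1)$. Let $\nu$ be an irreducible $H^0$-module in $A(K+1)$ that is not a character. Multiply it by the invertible elements $x_\mu$ with $\mu\in\La$ and $\|\mu\|\le K$. This gives $\ell(K)$ distinct submodules of $A(CK)$, each of dimension $\dim\nu$.

By Lemma \ref{homog}\,(3), Proposition \ref{doubling} and Lemma \ref{upper},
\[
K^s\ell(K)\dim\nu\le C\dim R^{\le CK}\le Cm_1(CK)\le Cm_1(K/2)\le CK^s\ell(K).
\]
So $\dim\nu\le C$, which contradicts Lemma \ref{invertible}.
\end{proof}

Put $v=\ka^{s/2}|\La|$. From now on constants may depend on $\delta_1$. Combining Proposition \ref{abelianfibre}, Lemma \ref{upper} and Proposition \ref{doubling}, we have
\begin{equation}\label{volume}
m_t(\be\sqrt\ka)\le C_t\be^Dv\qquad(1\le\be\le\ka^{1/6}).
\end{equation}
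By Lemma \ref{basic}\,(1), it follows that for fixed $n$ and $\be$,
\begin{equation}\label{volume2}
\dim\cV_n^{\le\be\sqrt\ka}\le C_{n,\be}\,v .
\end{equation}

\subsection{The limit measure}\label{subsec_toral}
By \eqref{volume2} we may assume that $v^{-1}\Sp(\cV_n)$ converges vaguely to a measure $\pi_n$ for each $n\in\Z$. We may also assume that the central charges converge, and that $\La/\sqrt\ka$ converges to a compact set $\La_\infty$ in the Hausdorff metric.

By \eqref{localgroup}, $\La_\infty$ is a closed local subgroup of $\z$. So it coincides near $0$ with a linear subspace $\z_1$. Let $\z_2$ be the orthogonal complement of $\z_1$ in $\z$, and put
\[
\h_2=[\h,\h]\oplus\z_2,\qquad\p=\h_2^\perp=\z_1\oplus\h^\perp .
\]

\begin{lem}\label{structure}
For each $n$ there is a positive measure $\sigma_n$ on $\z_2$ such that $\pi_n=\Av(\sigma_n\otimes\Leb_\p)$. Moreover, $\sigma_0(\{0\})>0$.
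\end{lem}
\begin{proof}
Fix $n$ and a large $\be$. Let $\be'$ be a large constant multiple of $\be$, and let $\eta>0$ be small. For $x\in R^{\le\eta\sqrt\ka}$ write $Y(x,z)=\sum x_mz^{-m}$. These modes commute, and $x_m$ lowers the weight by $m$.

Let $F^j$ be the space of vectors killed by every product of $j$ such modes with $m>0$. It is stable under $G$ and under all the $x_m$. By Lemma \ref{basic}\,(1), there is a $j$ depending on $n$ and $\be'$ such that $\cV_n^{\le\be'\sqrt\ka}\subset F^j$ whenever $j\eta\le1$. We fix such an $\eta$.

We have $(xy)_0=x_0y_0+\sum_{m\ne0}x_{-m}y_m$, and the last sum lowers the filtration. So the zero modes are multiplicative on the associated graded space of $\cV_n^{\le\be'\sqrt\ka}$. This space thus gives a truncated $\cO$-module. Let $E$ be its fibre. By Lemma \ref{mackey} there is an isomorphism of $G$-modules
\begin{equation}\label{induced}
\cV_n^{\le4\be\sqrt\ka}\cong(\Ind E)^{\le4\be\sqrt\ka},
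\end{equation}
and $A(\eta\sqrt\ka/C)$ acts on $E$ compatibly with products. By \eqref{volume2} and Lemma \ref{homog}\,(3), $\dim E(2\be\sqrt\ka)\le C_{n,\be}|\La|$.

The elements $x_\mu$ with $\mu\in\La$ and $\|\mu\|\le\eta\sqrt\ka/C$ act injectively on $E(\be\sqrt\ka)$ and shift the character of $Z$ by $\mu$. There are at least $|\La|/C_{n,\be}$ of them. So every irreducible constituent of $E(\be\sqrt\ka)$ has dimension at most $C_{n,\be}$.

Consider the measure on $\z$ that gives mass $|\La|^{-1}\dim E(\be\sqrt\ka)_z$ to $z/\sqrt\ka$ for each character $z$ of $Z$. Let $\sigma^\be$ be a limit of these measures. By \eqref{induced} and Lemma \ref{homog}\,(4), we have $\pi_n=c_H\Av(\sigma^\be\otimes\Leb_{\h^\perp})$ on the ball of radius $\be/C$. The action of the $x_\mu$ and their inverses shows that, on such a ball, $\sigma^\be$ is invariant under small translations by $\z_1$. The mass of $\sigma^\be$ on a fixed compact set is bounded in terms of $\pi_n$. Letting $\be\to\infty$ along a subsequence proves the first assertion.

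Near $0$, the set $\La_\infty$ is covered by $O(\eta^{-\dim\z_1})$ balls of radius $\eta/4$. So \eqref{localgroup} shows that $\liminf_k\ell(\eta\sqrt\ka)/|\La|$ is at least a positive constant times $\eta^{\dim\z_1}$ for all small $\eta$. By Lemma \ref{homog}\,(3), applied to $A$, the $\pi_0$-measure of the ball of radius $\eta$ is at least a positive constant times $\eta^{\dim\p}$. On the other hand, it is at most $C\eta^{\dim\p}\sigma_0(\{\|z\|\le\eta\})$. Hence $\sigma_0(\{0\})>0$.
\end{proof}

\begin{thm}\label{toral}
The groups $H$ and $\tilde H$ are virtually toral.
\end{thm}
\begin{proof}
By \eqref{volume} we may assume that $v^{-1}\sum_\la d_\la\chi_\la(i)[\la]$ converges, as a tempered distribution, to a positive measure $\mu$. The terms with $|\la|>\ka^{2/3}$ disappear in the limit by \eqref{Sbound}. Lemma \ref{fourier} with $t=1$ gives $\hat\mu=\mu$.

The bound \eqref{volume} for $t=1/2$ shows that the states of high conformal weight contribute uniformly little to $\mu$. Also $h_\la=\|y\|^2/2+o(1)$ for $y=(\la+\rho)/\sqrt\ka$. The descendants of fixed degree in $W_\la$ have the same limit position $y$ as its top. Therefore $\sum_ne^{-2\pi n-\pi\|y\|^2}\pi_n$ is a positive constant multiple of $\mu$. By Lemma \ref{structure},
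\[
\mu=\Av\bigl(\sigma\otimes e^{-\pi\|y\|^2}\Leb_\p\bigr)
\]
for a tempered positive measure $\sigma$ on $\z_2$ with $\sigma(\{0\})>0$.

Let $F$ be an invariant Schwartz function. Since $\hat\mu=\mu$, dominated convergence gives, as $\tau\to\infty$,
\begin{equation}\label{blowdown}
\begin{split}
\tau^{-\dim\h_2}\int F(x/\tau)\,d\mu(x)
&=\int_{\z_2}\int_\p\hat F(\tau z+y)\,e^{-\pi\|y\|^2/\tau^2}\,dy\,d\sigma(z)\\
&\longrightarrow\sigma(\{0\})\int_\p\hat F=\sigma(\{0\})\int_{\h_2}F .
\end{split}
\end{equation}
For a Gaussian $F$ this shows that $\int e^{-\|z\|^2/\tau^2}d\sigma(z)=O(\tau^{\dim\h_2})$.

Suppose that $[\h,\h]\ne0$. Then a Cartan subalgebra of $\h_2$ has larger dimension than $\z_2$, so it is not covered by the Weyl group translates of $\z_2$. Hence there is an invariant polynomial $P\ge0$ on $\g_\R$ that vanishes on $\z_2$ but not on $\h_2$. Take $F(x)=P(x)e^{-\pi\|x\|^2}$. The limit in \eqref{blowdown} is then positive. But $F$ vanishes on $\z_2$, so for $z\in\z_2$ and $y\in\p$,
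\[
F\bigl((z+y)/\tau\bigr)\le C_F\,\tau^{-1}\|y\|\,e^{-\|z\|^2/\tau^2}.
\]
Thus the left side of \eqref{blowdown} is $O(1/\tau)$. This contradiction shows that $H^0$ is a torus. The assertion for $\tilde H$ follows from Proposition \ref{group}.
\end{proof}

\section{Cosets in $V$}\label{sec_coset}
In this section we prove the Main Theorem. We first show that $K(H,k)$ is generated in weights bounded independently of $k$. We then map these generators into $V$.

Let $H$ be a fixed virtually toral subgroup, and put $\s=\operatorname{Lie}H$ and $\Gamma=H/H^0$. Inside the universal affine VOA $V^k(\g)$, put
\[
B^k=\Com_{V^k(\g)}(\s),\qquad U^k=(B^k)^\Gamma .
\]
These algebras surject onto $\Com_{L_k(\g)}(\s)$ and $K(H,k)$.

\subsection{Uniform generation}
We need two results of Linshaw \cite{L1,L2} on a Heisenberg VOA $\mathcal F$ of rank $n$.
\begin{enumerate}
\item[L1)] The invariants of any reductive subgroup of $O(n)$ in $\mathcal F$ are strongly finitely generated.
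\item[L2)] Let $N\subset\mathcal F$ be an irreducible $\mathcal F^{O(n)}$-submodule. The vectors $w(-1)x$, with $x\in N$ and $w\in\mathcal F^{O(n)}$ of positive weight, span a subspace of finite codimension in $N$.
\end{enumerate}
The eigenvalue argument in the following proof goes back to Nahm \cite{Na}.

\begin{prop}\label{generation}
There is an $m$ such that the following hold for all large $k$.
\begin{enumerate}
\item Every element of $U^k_{\le2m}$ is a normally ordered polynomial in elements of $U^k_{\le m}$ and their derivatives.
\item The image of $U^k_{\le m}$ generates $K(H,k)$.
\end{enumerate}
\end{prop}
\begin{proof}
Rescale the currents by $\eta=k^{-1/2}$. Then the $B^k$ form a flat family over $\C[\eta]$. Its fibre at $\eta=0$ is $B^\infty=\mathcal F^{H^0}$, where $\mathcal F$ is the Heisenberg VOA of $\s^\perp$. Likewise $U^\infty=\mathcal F^H$. We choose $m$ with the following three properties.

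First, $U^\infty$ is strongly generated in weights at most $m$. This is (L1).

Second, every homogeneous element of $B^\infty$ of weight greater than $m$ is a sum of vectors $w(-1)x$, with $x\in B^\infty$ and $w\in U^\infty$ of positive weight. To see this, filter $\mathcal F$ by polynomial degree. The torus invariants in the associated graded ring are generated in bounded degree. By Noether's bound they are also generated in bounded degree as a module over the $H$-invariants. The vectors of bounded degree in $B^\infty$ lie in finitely many irreducible $\mathcal F^{O(\s^\perp)}$-submodules of $B^\infty$, and (L2) applies.

Third, $\Com_{L_k(\g)}(\s)$ is generated in weights at most $m$ for large $k$. Indeed, a maximal torus containing $H^0$ grades this algebra by the part of the root lattice orthogonal to $\s$. The component of degree zero is generated by $K(\g,k)$ and Cartan currents, and the other components are irreducible modules over it. By simplicity, it suffices to add one vector for each element of a lattice basis and for its negative. These vectors can be taken of bounded weight.

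In any fixed range of weights, the first two properties persist for small $\eta$, with coefficients that are regular at $\eta=0$. This proves (1).

Let $U'\subset U^k$ be the subalgebra generated by $U^k_{\le m}$, and let $N\subset B^k$ be the $U'$-module generated by $B^k_{\le m}$. For each fixed $n_0$ and large $k$, we have $U^k_{\le n_0}\subset U'$ and $B^k_{\le n_0}\subset N$. Put $T=\bigoplus_{i+j\le2m}B^k_i\otimes B^k_j$. Let $\phi_n(x,y)\in(B^k/N)_n$ be the component of weight $n$ of $Y(x,1)y$. Suppose that $\phi_n|_T\ne0$, with $n$ minimal. We have
\[
(n-\operatorname{wt}x-\operatorname{wt}y)\,\phi_n(x,y)=\phi_n(L(-1)x,y).
\]

In a pair of total weight $2m+1$, one entry has weight greater than $m$. That entry is a sum of vectors $w(-1)x'$ with $w\in U'$ of positive weight. The associativity and commutator formulas, together with the minimality of $n$, give
\begin{align*}
\phi_n(w(-1)x',y)&=\sum_{i\ge0}\phi_n(x',w(i)y),\\
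\phi_n(x,w(-1)y')&=-\sum_{i\ge0}(-1)^i\phi_n(w(i)x,y').
\end{align*}
The pairs on the right lie in $T$. Hence $n\phi_n=\phi_n\circ X(\eta)$ on $T$, where the matrix $X(\eta)$ is independent of $n$ and regular at $\eta=0$. So $n$ is bounded by a constant $n_0$. But $(B^k/N)_n=0$ for $n\le n_0$ and large $k$, a contradiction.

Thus all products of elements of $B^k_{\le m}$ lie in $N$. By the associativity and commutator formulas, $N$ is a subalgebra. By the third property it surjects onto $\Com_{L_k(\g)}(\s)$. Averaging over $\Gamma$ gives $N^\Gamma=U'$, which proves (2).
\end{proof}

\subsection{Proof of the Main Theorem}
Take a sequence as in Section \ref{sec_zero}. We now let $H$ denote the group $\tilde H$ of Proposition \ref{group}, which is virtually toral by Theorem \ref{toral}. We write $J$ for arc spaces.

Let $\cD=U(\hat\g)\otimes_{U(\g[t]\oplus\C)}\C[JG]$ be the algebra of chiral differential operators on $G$ of level $-k-2h^\vee$. By \cite{AG}, the commutant of $\hat\g$ in $\cD$ is $V^k(\g)$. The currents of this commutant depend polynomially on $k$, and their non-negative modes integrate to right translation by $JG$. Since $JG\to J(G/H)$ is a $JH$-torsor, the $JH$-invariants of $\cD$ form the subalgebra
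\[
\cD_H=U(\hat\g)\otimes_{U(\g[t]\oplus\C)}\C[J(G/H)].
\]
So the commutant of $\hat\g$ in $\cD_H$ is $U^k$.

\begin{lem}\label{transfer}
Fix $w$. For large $k$ there is a linear map $\psi:U^k_{\le w}\to\Com_V(\fa)$ that preserves the vacuum, the weights, and all $n$-th products of weight at most $w$. If $V$ is unitary, its image is stable under $L(1)$ and the PCT operator.
\end{lem}
\begin{proof}
Let $\tilde\cD$ be the vertex algebra freely generated by the currents and by commuting fields of weight zero indexed by the $G$-module $\C[G/H]^{\le a}$. Let $\tilde\cD^{(N)}$ be its part of degree at most $N$ in these fields and their derivatives. Proposition \ref{group} gives a $\hat\g$-map $\tilde\cD^{(N)}\to\cV$ that is compatible with products. Its image commutes with $\fa$, because $R^\fa$ is killed by $\fa(n)$ for $n\ge0$.

The kernel of $\tilde\cD\to\cD_H$ is generated by the relations of $\C[G/H]$ and their derivatives. In fixed degree and weight, it is a finite-dimensional space independent of $k$. So it maps to zero in $\cV$ for large $k$. Moreover, $U^k_{\le w}$ lies in the image of $\tilde\cD^{(N)}$ for some $N$ independent of $k$. Lifting to $\tilde\cD^{(N)}$ therefore defines $\psi$. Its values are killed by $\g[t]$, so they lie in $V$.

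The image of $\tilde\cD^{(N)}$ is a $\hat\g$-submodule of $\cV$, so it has the form $\bigoplus P_\la\otimes W_\la$. The module $\tilde\cD^{(N)}$ is filtered by irreducible Weyl modules. There are no extensions of a Weyl module by a dual Weyl module, so it is semisimple. Hence its $\g[t]$-invariants surject onto $P_0$, and the image of $\psi$ is $(P_0)_{\le w}$.

The operators $\mathcal Y^i$ in the definition of $Y$ are linearly independent on the top spaces. It follows by induction on $N$ that $P_0$ has the following description. It is spanned by the coefficients of all iterated intertwining operators with values in $V$, applied to at most $N$ vectors from the spaces $(M_\la)_{h_\la}^\fa$ with $|\la|\le a$. These vectors are killed by $L(1)$, so $P_0$ is stable under $L(1)$.

If $V$ is unitary, then the complex conjugate of $M_\la$ is $M_{\la^*}$. Conjugation thus preserves this family of spaces and the intertwining operators among the modules. On $V$ it is the PCT operator. So $P_0$ is stable under that operator.
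\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $m$ from Proposition \ref{generation} and $w=2m$. Let $U\subset\Com_V(\fa)$ be the subalgebra generated by $\psi(U^k_{\le m})$. The singular products of these generators are normally ordered polynomials in the generators, and the polynomials are the same as in $K(H,k)$.

These formulas determine all vacuum correlation functions of the generators. Indeed, such a function vanishes when an insertion of positive weight goes to infinity. Its polar parts are given by correlation functions of smaller total weight.

The correlation functions determine the quotient of $U$ by its maximal graded ideal. By Proposition \ref{generation}\,(2), this quotient is $K(H,k)$. If $V$ is unitary, then $U$ is a unitary subalgebra by Lemma \ref{transfer} and \cite{CKLW}. It is then simple, so $U\cong K(H,k)$.

We have shown that every sequence with $k\to\infty$ has a subsequence on which the conclusion holds for one fixed $H$. Enumerate the conjugacy classes $H_1,H_2,\dots$ of virtually toral subgroups. If the theorem were false, then for each $j$ there would be a $V$ of level at least $j$ for which the conclusion fails for $H_1,\dots,H_j$. This sequence has no such subsequence.
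\end{proof}

\section{Application to genera}
We first show which genera with the category of $L_k(\g)$ must be empty.

\begin{cor}\label{bound}
For each $\g$ and all large $k$, every positive strongly rational VOA $V$ with $\Rep V\simeq\Rep L_k(\g)$ satisfies
\[
c(V)\ge c(\g,k)-8\lfloor r/8\rfloor .
\]
In particular, if $r\le7$, then $L_k(\g)$ has the least central charge among these VOAs.
\end{cor}
\begin{proof}
We may assume that $c(V)\le\dim\g$. By the Main Theorem, $\dim V_n\ge\dim K(H,k)_n$ for all $n$. Comparing the characters as $t\to0$ gives $c(V)\ge c(\g,k)-\dim H\ge c(\g,k)-r$. Finally, $c(V)\equiv c(\g,k)$ modulo $8$.
\end{proof}

\begin{rem}
The bound is attained for $\g=E_8$. The category of $K(E_8,k)$ is the product of $\Rep L_k(E_8)$ and the reversed pointed category of the lattice $\sqrt kE_8$. This lattice embeds in $E_8$ with finite index. So $K(E_8,k)$ has a simple current extension with category $\Rep L_k(E_8)$ and central charge $c(E_8,k)-8$. In particular, $K(H,k)$ cannot be replaced by $L_k(\g)$ in the Main Theorem.
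\end{rem}

For the genus of a parafermion algebra, the coset given by the Main Theorem is a conformal subalgebra.

\begin{thm}\label{parafermion}
For each $\g$ and all large $k$, every unitary VOA $V$ in the genus of $K(\g,k)$ contains $K(\g,k)^\Gamma$ as a conformal subalgebra, for some subgroup $\Gamma$ of the Weyl group. In particular, $V$ is orbifold equivalent to $K(\g,k)$.
\end{thm}
\begin{proof}
The algebra $L_k(\g)$ is a simple current extension of $K(\g,k)\otimes V_N$, where $N=\sqrt k\,Q^\vee$. Transport this extension along an equivalence $\Rep K(\g,k)\simeq\Rep V$. We get a unitary extension $\tilde V$ of $V\otimes V_N$ with $\Rep\tilde V\simeq\Rep L_k(\g)$, and the commutant of $\C\otimes N$ in $\tilde V$ is $V$.

Choose a Cartan subalgebra of $\tilde V_1$ that contains $\C\otimes N$. The Main Theorem with $c_0=\dim\g$ gives a unitary subalgebra $K(H,k)\subset V$. Comparing characters, we get
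\[
c(\g,k)-\dim H\le c(V)=c(\g,k)-r .
\]
So $H^0$ is a maximal torus, and $K(H,k)=K(\g,k)^\Gamma$ with $\Gamma=H/H^0$. This algebra has no vectors of weight one, so its grading determines its conformal vector. The difference between the conformal vectors of $V$ and $K(\g,k)^\Gamma$ has central charge zero, and it vanishes by unitarity. Finally, $K(\g,k)^\Gamma$ is strongly rational by Section \ref{subsec_voa}.
\end{proof}

\begin{cor}\label{witt}
Let $\g$ be of type $G_2$, $F_4$ or $E_8$, and let $k$ be large. Let $V$ be a unitary strongly rational VOA with the same central charge as $K(\g,k)$. If $\Rep V$ is Witt equivalent to $\Rep K(\g,k)$, then $V$ is orbifold equivalent to $K(\g,k)$.
\end{cor}
\begin{proof}
For these types and large $k$, the category $\Rep L_k(\g)$ has no non-trivial connected \'etale algebra \cite{Ga}. It is therefore the unique completely anisotropic category in its Witt class \cite{DMNO}. With $N$ as above, a maximal extension $\tilde V$ of $V\otimes V_N$ thus satisfies $\Rep\tilde V\simeq\Rep L_k(\g)$. The equivalence is ribbon, since all dimensions are positive.

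The commutant of $\C\otimes N$ in $\tilde V$ is a unitary conformal extension of $V$. As in the proof of Theorem \ref{parafermion}, it contains some $K(\g,k)^\Gamma$ as a conformal subalgebra.
\end{proof}

\end{document}
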